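\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bs}{\boldsymbol}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\INR}{\mathrm{INR}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Rin}{\underline{\mathcal{R}}}
\newcommand{\Rout}{\overline{\mathcal{R}}}
\newcommand{\CG}{\mathcal{C}_{\mathrm{G}}}
\newcommand{\CLD}{\mathcal{C}_{\mathrm{LD}}}
\newcommand{\fw}[1]{\overrightarrow{#1}}
\newcommand{\bw}[1]{\overleftarrow{#1}}

\begin{document}
\title{Capacity Region of the Two-User Gaussian Interference Channel with Noisy Feedback to Within Two Bits: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the capacity region of the two-user Gaussian interference channel with noisy channel-output feedback (G-IC-NF) is approximated to within $2$ bits for all channel parameters. This strengthens the $4.4$-bit approximation of Quintero, Perlaza, Esnaola, and Gorce, and the proof distinguishes no interference or feedback regimes. The converse consists of four inequalities per user, which involve one unknown number per user. These two numbers are then used as the common rates of a block-Markov superposition code, and the gap follows by comparing the inequalities directly. The same argument, with no gap, yields the capacity region of the linear deterministic interference channel with noisy channel-output feedback (LD-IC-NF).
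\end{abstract}

\section{Introduction}

Feedback can enlarge the capacity region of the Gaussian interference channel by an unbounded amount, because it lets each transmitter overhear the other one. The region is known to within one bit per complex channel use without feedback \cite{ETW}, and to within two bits per complex channel use with perfect feedback \cite{ST}. Three models of imperfect feedback lie between these extremes.

\subsection{Rate-Limited and Intermittent Feedback}
When the feedback links are noiseless pipes of finite rate, the symmetric sum-capacity is known to within a constant \cite{VSA}. When the links erase symbols at random, the whole capacity region is known to within a constant \cite{KWD}.

\subsection{Noisy Feedback}
In the third model, each transmitter observes the output of its own receiver in additive Gaussian noise. Le, Tandon, Motani, and Poor approximated the capacity region in the symmetric case \cite{LTMP}. Quintero, Perlaza, Esnaola, and Gorce settled the general case, with a gap of $4.4$ bits \cite[Theorem~4]{QPEG}. In their proof, the achievable region comes from a Fourier--Motzkin elimination, and the converse region has a formula that depends on which of twenty-three scenarios occurs. The two regions are compared in nineteen subcases, of which one is written out.

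\subsection{Contributions}
The approximation theorem of \cite{QPEG} is proved here for the same channel and the same notion of approximation, with $2$ bits in place of $4.4$. The two approximating regions are explicit, but they are not those of \cite{QPEG}, whose formulas are neither used nor rederived. All channel parameters are allowed, including interference below the noise level, which the companion report \cite{QPEGrep} excludes. Two steps make the proof short.
\begin{enumerate}
\item The converse is not reduced to bounds on $(R_1,R_2)$ before the comparison. It retains two numbers $\sigma_1$ and $\sigma_2$, and the code uses them, up to a constant, as its common rates.
\item The effect of the feedback noise on the bounds for $R_1+R_2$ and $2R_i+R_j$ is captured by a single entropy inequality, \eqref{eq:key}, which is valid in every regime.
\end{enumerate}

Most of the ingredients are known. The code is a simplified form of the one in \cite{QPEG}, which is related to those in \cite{ST,LTMP,YT}. It uses the rate splitting of \cite{HK}, and, as in \cite{CMGE}, the interfering common message need not be decoded correctly. The use of conditionally independent copies of the interference, both as code layers and as genies, is due to Telatar and Tse \cite{TT}. The pattern of four inequalities per user comes from \cite{TT,EGC}, where there is no feedback and the inequalities are added so that the unknown terms cancel. The overheard signal serves as a genie in \cite{PV} and in \cite{CTK}, and the latter derives bounds on $2R_i+R_j$ for unilateral cooperation. The proof of \eqref{eq:key} is in the spirit of dependence balance \cite{HW} and of the conservation law for directed information \cite{MM}.

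\subsection{Organization of the Paper}
Section~\ref{sec:not} fixes the notation. Section~\ref{sec:prob} presents the channel and two generic rate regions. Section~\ref{sec:LD} treats the LD-IC-NF, and Section~\ref{sec:G} states the main results, which concern the G-IC-NF. Section~\ref{sec:concl} concludes. The proofs are in the appendices.

\section{Notation}\label{sec:not}

The index $i\in\{1,2\}$ denotes a transmitter-receiver pair, and $j$ denotes the other pair. A boldface letter denotes a sequence $\bs A=(A_1,\ldots,A_N)$, and $\bs A^{n}$ denotes its first $n$ terms. The \emph{power} of a real sequence $\bs A$ is $\frac1N\sum_n\mathbb{E}[A_n^2]$. Logarithms are in base $2$, and
\[
(x)^+=\max(x,0),\qquad \gamma(x)=\tfrac12\log(1+x),\qquad h_0=\tfrac12\log(2\pi e).
\]

\section{Problem Formulation}\label{sec:prob}

\subsection{Channel Model}
At channel use $n$, receiver $i$ observes $Y_{i,n}$ and transmitter $i$ observes $F_{i,n}$, where
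\begin{equation}
Y_{i,n}=\fw h_{ii}X_{i,n}+h_{ij}X_{j,n}+Z_{i,n},\qquad F_{i,n}=\bw h_{ii}Y_{i,n}+Z'_{i,n}.
\end{equation}
The coefficients are non-negative, and all noise samples are independent real standard Gaussian variables. The messages $W_1$ and $W_2$ are uniform, have rates $R_1$ and $R_2$, and are independent of each other and of the noise. The input $X_{i,n}$ is a function of $(W_i,\bs F_i^{n-1})$, and $\bs X_i$ has power at most one. The capacity region $\CG$ is the closure of the set of rate pairs for which each receiver $i$ can recover $W_i$ from $\bs Y_i$ with an error probability that vanishes as $N\to\infty$.

In \cite{QPEG}, the feedback has an additional fixed delay, during which the transmitters initially observe pure noise. This changes nothing below. For achievability, a fixed number of idle channel uses is inserted after each block. For the converse, a delay only restricts the encoders, and the initial noise samples can be appended to $W_i$.

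The channel enters the results through the parameters $s_i=\fw\SNR_i=\fw h_{ii}^2$, $v_i=\INR_{ji}=h_{ji}^2$, and
\begin{equation}
t_i=\frac{v_i\,\bw h_{jj}^2}{1+\bw h_{jj}^2}=\frac{v_i\,\bw\SNR_j}{\bw\SNR_j+(\sqrt{s_j}+\sqrt{v_i})^2+1},
\end{equation}
where $\bw\SNR_j=\bw h_{jj}^2\big((\sqrt{s_j}+\sqrt{v_i})^2+1\big)$ is the feedback signal-to-noise ratio of \cite{QPEG}. Define the \emph{interference} $V_{i,n}$ and the \emph{overheard signal} $T_{i,n}$ by
\begin{equation}\label{eq:VT}
V_{i,n}=\sqrt{v_i}X_{i,n}+Z_{j,n},\qquad
T_{i,n}=\frac{\bw h_{jj}V_{i,n}+Z'_{j,n}}{\big(1+\bw h_{jj}^2\big)^{1/2}}=\sqrt{t_i}X_{i,n}+Z''_{j,n}.
\end{equation}
Here $Z''_{j,n}$ is a standard Gaussian combination of $Z_{j,n}$ and $Z'_{j,n}$. Note that $Y_{j,n}=\sqrt{s_j}X_{j,n}+V_{i,n}$. Since transmitter $j$ knows its own input, observing $F_{j,n}$ is equivalent to observing $T_{i,n}$.

\subsection{Two Rate Regions}
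Let $\eta$ and $a_i,b_i,d_i,f_i,p_i$ be non-negative constants with $b_i\geqslant p_i$. They are specified later, with $\eta=0$ for the LD-IC-NF and $\eta=\frac12$ for the G-IC-NF.

The region $\Rout_\eta$ is the set of non-negative pairs $(R_1,R_2)$ such that, for both values of $i$,
\begin{subequations}\label{eq:out}
\begin{align}
R_i&\leqslant\min(d_i,\ a_i+\eta),\\
R_1+R_2&\leqslant a_i+p_j+\eta,\\
R_1+R_2&\leqslant b_1+b_2+4\eta,\label{eq:outbb}\\
2R_i+R_j&\leqslant a_i+p_i+b_j+3\eta.
\end{align}
\end{subequations}

The region $\Rin_\eta$ is the set of pairs that can be split into non-negative parts $R_i=R_{i,U}+R_{i,C}+R_{i,P}$ such that, for both values of $i$,
\begin{subequations}\label{eq:in}
\begin{align}
R_{i,U}&\leqslant(f_i-\eta)^+,\label{eq:in0}\\
R_{i,P}&\leqslant p_i-\eta&&\text{if }R_{i,P}>0,\label{eq:in1}\\
R_{i,P}+R_{j,C}&\leqslant b_i-f_j-\eta&&\text{if }R_{i,P}>0\text{ and }R_{j,C}>0,\label{eq:in2}\\
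R_{i,C}+R_{i,P}&\leqslant d_i-f_i-\eta&&\text{if }R_{i,C}>0,\label{eq:in3}\\
R_{i,C}+R_{i,P}+R_{j,C}&\leqslant a_i-f_i-f_j-\eta&&\text{if }R_{i,C}>0\text{ and }R_{j,C}>0,\label{eq:in4}\\
R_i+R_{j,U}+R_{j,C}&\leqslant a_i-\eta&&\text{if }R_i>0.\label{eq:in5}
\end{align}
\end{subequations}

Two elementary lemmas, proved in Appendix~\ref{app:gap}, connect these regions.

\begin{lemma}\label{lem:lift}
A non-negative pair $(R_1,R_2)$ is in $\Rout_\eta$ if and only if there exist $\sigma_1,\sigma_2\geqslant0$ such that, for both values of $i$,
\begin{subequations}\label{eq:lift}
\begin{align}
R_i&\leqslant d_i,\label{eq:L1}\\
R_i-\sigma_i&\leqslant p_i,\label{eq:L2}\\
R_i+\sigma_j&\leqslant a_i+\eta,\label{eq:L3}\\
R_i-\sigma_i+\sigma_j&\leqslant b_i+2\eta.\label{eq:L4}
\end{align}
\end{subequations}
\end{lemma}

\begin{lemma}\label{lem:gap}
If $(R_1,R_2)\in\Rout_\eta$, then $\big((R_1-4\eta)^+,(R_2-4\eta)^+\big)\in\Rin_\eta$.
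\end{lemma}

\section{Linear Deterministic Channels}\label{sec:LD}

The Gaussian proof does not depend on this section, which shows the argument in the absence of noise.

\subsection{Channel Model}
In the LD-IC-NF \cite{ADT,QPEG}, the inputs are binary vectors of length $q=\max(\fw n_{11},\fw n_{22},n_{12},n_{21})$, and
\[
Y_{i,n}=S^{q-\fw n_{ii}}X_{i,n}+S^{q-n_{ij}}X_{j,n}
\]
over the binary field, where $S$ is the lower shift matrix. Transmitter $i$ observes $Y_{i,n}$ without its lowest $\ell_i=\big(\max(\fw n_{ii},n_{ij})-\bw n_{ii}\big)^+$ bits. The capacity region is denoted by $\CLD$. Let
\begin{equation}\label{eq:constLD}
\begin{gathered}
f_i=(n_{ji}-\ell_j)^+,\qquad p_i=(\fw n_{ii}-n_{ji})^+,\qquad a_i=\max(\fw n_{ii},n_{ij}),\\
d_i=\max(\fw n_{ii},f_i),\qquad b_i=\max(p_i+f_j,\ n_{ij}).
\end{gathered}
\end{equation}
In this model, $V_{i,n}$ denotes the top $n_{ji}$ bits of $X_{i,n}$, and $T_{i,n}$ denotes its top $f_i$ bits. Once again, the feedback of transmitter $j$ is equivalent to $T_{i,n}$.

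\subsection{Capacity Region}

\begin{theorem}\label{th:LD}
With the constants in \eqref{eq:constLD}, $\CLD=\Rout_0$.
\end{theorem}
\begin{IEEEproof}
Lemma~\ref{lem:gap}, Appendix~\ref{app:ach}, and Appendix~\ref{app:LD} give, in this order, $\Rout_0\subseteq\Rin_0\subseteq\CLD\subseteq\Rout_0$.
\end{IEEEproof}

\subsubsection{Comments on the Achievability Scheme}
Each message has three parts. The part $U$ is decoded by the other transmitter, and both codewords of the next block depend on it. The part $C$ is the rest of the common message, and the part $P$ is private. The proof of Lemma~\ref{lem:gap} assigns a rate of about $\sigma_i$ to $U$ and $C$ together, and fills $U$ first.

\subsubsection{Comments on the Converse Region}
The number $\sigma_i$ is the entropy rate of the interference at receiver $j$ given $W_j$. Up to $f_j$ further bits of this interference can be relayed information that originated at transmitter $j$. This is the reason why $f_j$ appears in $b_i$.

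\subsection{Connections with Previous Results}
Theorem~\ref{th:LD} is \cite[Theorem~1]{QPEG} in other notation. The bound on $R_i$ that involves feedback there equals $d_i$, and the three-term maximum that contains $\bw n_{ii}$ equals $b_i+n_{ji}-n_{ij}$. The remaining terms are matched by $\max(\fw n_{ii},n_{ji})=p_i+n_{ji}$ and $(\fw n_{ii}-n_{ij})^+=a_i-n_{ij}$.

\section{Gaussian Channels}\label{sec:G}

The notion of approximation is that of \cite[Definition~2]{QPEG}.

\begin{definition}\label{def:gap}
Two sets $\Rin$ and $\Rout$ approximate $\CG$ to within $\xi$ bits if $\Rin\subseteq\CG\subseteq\Rout$ and every $(R_1,R_2)\in\Rout$ satisfies $\big((R_1-\xi)^+,(R_2-\xi)^+\big)\in\Rin$.
\end{definition}

For the G-IC-NF, the constants are
\begin{equation}\label{eq:constG}
\begin{gathered}
f_i=\gamma(t_i),\qquad p_i=\gamma\Big(\frac{s_i}{1+v_i}\Big),\qquad a_i=\gamma(s_i+v_j),\\
d_i=\gamma(s_i+t_i)=f_i+\gamma\Big(\frac{s_i}{1+t_i}\Big),\qquad
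b_i=f_j+\gamma\Big(\frac{s_i}{1+v_i}+\frac{v_j}{1+t_j}\Big).
\end{gathered}
\end{equation}

\subsection{An Achievable Region}
\begin{theorem}\label{th:ach}
With the constants in \eqref{eq:constG}, $\Rin_{1/2}\subseteq\CG$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

\subsection{A Converse Region}
\begin{theorem}\label{th:conv}
With the constants in \eqref{eq:constG}, $\CG\subseteq\Rout_{1/2}$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:G}.
\end{IEEEproof}

The Gaussian converse has one difficulty that the deterministic converse does not. The noise in $V_i$ and $T_i$ is fed back, so later channel outputs may depend on it. The last step of the proof therefore uses copies of these signals whose noise never enters the channel.

\subsection{A Gap Between the Achievable Region and the Converse Region}
\begin{theorem}\label{th:gap}
For all channel parameters, the regions $\Rin_{1/2}$ and $\Rout_{1/2}$ approximate the capacity region of the two-user G-IC-NF to within $2$ bits.
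\end{theorem}
\begin{IEEEproof}
Combine Theorems~\ref{th:ach} and~\ref{th:conv} with Lemma~\ref{lem:gap} for $\eta=\frac12$.
\end{IEEEproof}

Lowering a coordinate towards zero keeps a point in $\Rout_{1/2}$. Hence Definition~\ref{def:gap} also holds for every $\xi\geqslant2$, and in particular for $\xi=4.4$.

\section{Concluding Remarks}\label{sec:concl}
One pair of rate regions describes the capacity region of the LD-IC-NF exactly (Theorem~\ref{th:LD}) and that of the G-IC-NF to within $2$ bits (Theorem~\ref{th:gap}). One of these two bits is lost in the code, and the other in \eqref{eq:key}. The constant is not claimed to be optimal, and smaller ones are known in the two extreme cases \cite{ETW,ST}.

\appendices

\section{Proof of Achievability}\label{app:ach}

This appendix proves $\Rin_0\subseteq\CLD$ and $\Rin_{1/2}\subseteq\CG$ with the same code. Let $X_i$ be uniform in the deterministic model and standard Gaussian in the Gaussian model. Let $(U_i,C_i)$ be a copy of $(T_i,V_i)$. That is, given $X_i$, it has the same distribution as $(T_i,V_i)$ and is independent of all channel variables. The triples $(U_1,C_1,X_1)$ and $(U_2,C_2,X_2)$ are independent, and $U_i-C_i-X_i$ is a Markov chain.

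\textbf{Codebook Generation}: In each of $L$ blocks of length $N$, transmitter $i$ has three indices $m_{i,U}$, $m_{i,C}$, $m_{i,P}$, of rates $R_{i,U}$, $R_{i,C}$, $R_{i,P}$. Let $k$ range over the possible values of the pair $(m_{1,U},m_{2,U})$. Independently for each $k$ and each $i$, draw a superposition codebook
\[
\bs u_i(k,m_{i,U}),\qquad \bs c_i(k,m_{i,U},m_{i,C}),\qquad \bs x_i(k,m_{i,U},m_{i,C},m_{i,P}).
\]
The three layers are drawn symbol by symbol from $P_{U_i}$, $P_{C_i|U_i}$, and $P_{X_i|C_i}$, respectively.

\textbf{Encoding}: Transmitter $i$ sends $\bs x_i(k,m_{i,U},m_{i,C},m_{i,P})$, where $k$ is the pair $(m_{1,U},m_{2,U})$ of the previous block. At the end of the block, transmitter $j$ learns $m_{i,U}$ by finding the unique $\bs u_i(k,m_{i,U})$ that is jointly typical with $\bs T_i$. The value of $k$ in the first block and the pair $(m_{1,U},m_{2,U})$ in the last block are fixed in advance. The resulting loss of rate vanishes as $L\to\infty$.

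\textbf{Decoding}: If $R_i=0$, receiver $i$ does nothing. Otherwise, it processes the blocks backward, so that it already knows $(m_{1,U},m_{2,U})$ for the current block. It looks for the unique $(k,m_{i,C},m_{i,P})$ such that, for some $m_{j,C}$, the codewords $(\bs u_1,\bs u_2,\bs c_1,\bs c_2,\bs x_i)$ are jointly typical with $\bs Y_i$.

\textbf{Error Probability Analysis}: Suppose that each node is given the true values of the indices that it should have decoded earlier. The actual system errs only if this aided system does, so by the union bound it suffices to consider one block. The true codewords pass the tests with probability tending to one.

For the other codewords, the standard estimate for weakly typical sequences is used \cite[Section~15.2]{CT}. If a candidate shares the codewords of the variables $\Omega$ with the true one, and those of the remaining variables $\Omega'$ are conditionally independent of the output given the former, then it passes with probability at most $2^{-N(I(\Omega';Y|\Omega)-\delta)}$. Here $Y$ is the output, and $\delta>0$ is arbitrarily small. The estimate holds for finite alphabets and for Gaussian densities.

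Transmitter $j$ therefore succeeds if $R_{i,U}=0$ or $R_{i,U}<I(U_i;T_i)$. At receiver $i$, the candidates that cause an error form five classes:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Right indices & Wrong indices & Shared variables $\Omega$ & Rate of the class\\
\hline
$k,\ m_{i,C},\ m_{j,C}$ & $m_{i,P}$ & $U_1,U_2,C_i,C_j$ & $R_{i,P}$\\
$k,\ m_{i,C}$ & $m_{i,P},\ m_{j,C}$ & $U_1,U_2,C_i$ & $R_{i,P}+R_{j,C}$\\
$k,\ m_{j,C}$ & $m_{i,C}$ & $U_1,U_2,C_j$ & $R_{i,C}+R_{i,P}$\\
$k$ & $m_{i,C},\ m_{j,C}$ & $U_1,U_2$ & $R_{i,C}+R_{i,P}+R_{j,C}$\\
none & $k$ & none & $R_i+R_{j,U}+R_{j,C}$\\
\hline
\end{tabular}
\end{center}
Indices that are not listed are arbitrary. A class is empty if one of its wrong indices has rate zero, which accounts for the provisos in \eqref{eq:in1}--\eqref{eq:in4}. A non-empty class has vanishing probability if its rate is less than
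\[
I(\Omega';Y_i|\Omega)=I(X_i,C_j;Y_i|\Omega).
\]
The equality holds because $(U_1,U_2,C_i)-(X_i,C_j)-Y_i$ is a Markov chain.

It is shown below that these five mutual informations are at least the right-hand sides of \eqref{eq:in1}--\eqref{eq:in5}, in order, and that $I(U_i;T_i)\geqslant(f_i-\eta)^+$. Multiplying all rates of a point of $\Rin_\eta$ by $1-\epsilon$ then makes every required inequality strict, and the claim follows by closure.

\subsection{Evaluation for the LD-IC-NF}
Here $U_i=T_i$ and $C_i=V_i$, so $I(U_i;T_i)=f_i$ and $I(X_i,C_j;Y_i|\Omega)=H(Y_i|\Omega)$. If the top $x$ bits of $X_i$ and the top $y$ bits of $X_j$ are known, only the lowest
\begin{equation}\label{eq:count}
\max(\fw n_{ii}-x,\ n_{ij}-y,\ 0)
\end{equation}
bits of $Y_i$ are undetermined. For independent uniform inputs, these bits are uniform. The five values of $H(Y_i|\Omega)$ are thus
\[
p_i,\qquad b_i-f_j,\qquad d_i-f_i,\qquad \max(\fw n_{ii}-f_i,\ n_{ij}-f_j)\geqslant a_i-f_i-f_j,\qquad a_i.
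\]

\subsection{Evaluation for the G-IC-NF}
By \eqref{eq:VT}, $\Var(X_i|U_i)=1/(1+t_i)$ and $\Var(X_i|C_i)=1/(1+v_i)$. Hence
\[
I(U_i;T_i)=f_i-\gamma\Big(\frac{t_i}{1+t_i}\Big)\geqslant\Big(f_i-\frac12\Big)^+.
\]
Moreover, $\Var(Y_i|X_i,C_j)=1+v_j/(1+v_j)<2$, so that
\[
I(X_i,C_j;Y_i|\Omega)\geqslant\gamma\big(s_i\Var(X_i|\Omega)+v_j\Var(X_j|\Omega)\big)-\tfrac12.
\]
In the five classes, the term $\gamma(\cdot)$ is at least
\[
p_i,\qquad b_i-f_j,\qquad d_i-f_i,\qquad \gamma\Big(\frac{s_i}{1+t_i}+\frac{v_j}{1+t_j}\Big)\geqslant a_i-f_i-f_j,\qquad a_i.
\]
To meet the power constraint, the inputs are scaled by a factor slightly below one, which preserves the strict inequalities by continuity. Any codeword of energy greater than $N$ is then replaced by zero, and this affects the transmitted codewords with vanishing probability. This completes the proof of Theorem~\ref{th:ach}.

\section{Converse Proof for Theorem~\ref{th:LD}}\label{app:LD}

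Fix a code and let $r_i=\frac1N I(W_i;\bs Y_i)$. By Fano's inequality, $R_i\leqslant r_i+o(1)$ along a sequence of reliable codes. By Lemma~\ref{lem:lift}, it thus suffices to prove \eqref{eq:lift} for $(r_1,r_2)$, and by symmetry only $i=1$ is considered.

The input $X_{i,n}$ is a function of $W_i$ and any one of $\bs T_j^{n-1}$, $\bs V_j^{n-1}$, $\bs Y_i^{n-1}$. Define
\[
N\sigma_i=H(\bs V_i|W_j)=H(\bs Y_j|W_j).
\]
Since $Nr_1\leqslant H(\bs Y_1|W_2)$, the count \eqref{eq:count} gives
\begin{align*}
Nr_1&\leqslant H(\bs T_1)+H(\bs Y_1|\bs T_1,\bs V_2)\leqslant Nd_1,\\
Nr_1&\leqslant H(\bs V_1|W_2)+H(\bs Y_1|\bs V_1,\bs V_2)\leqslant N(\sigma_1+p_1).
\end{align*}
These are \eqref{eq:L1} and \eqref{eq:L2}. Next, $N(r_1+\sigma_2)=H(\bs Y_1)\leqslant Na_1$, which is \eqref{eq:L3}.

Finally, $(\bs V_1,\bs T_2)$ is a function of the two independent messages. Therefore,
\begin{align*}
H(\bs V_1,\bs T_2)&\leqslant I(W_1;\bs V_1,\bs T_2|W_2)+I(W_2;\bs V_1,\bs T_2|W_1)\\
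&=H(\bs V_1|W_2)+H(\bs T_2|W_1)\leqslant N(\sigma_1+f_2).
\end{align*}
By \eqref{eq:count}, $H(\bs Y_1|\bs V_1,\bs T_2)\leqslant N(b_1-f_2)$. Hence $H(\bs Y_1)\leqslant N(\sigma_1+b_1)$, which gives \eqref{eq:L4} and completes the proof.

\section{Proof of Theorem~\ref{th:conv}}\label{app:G}

Fix a code and let $r_i=\frac1NI(W_i;\bs Y_i)$. By Fano's inequality and Lemma~\ref{lem:lift}, it suffices to prove \eqref{eq:lift} for $(r_1,r_2)$ with $\eta=\frac12$. By symmetry, only $i=1$ is considered.

Let $M_i=(W_i,\bs Z'_i)$. By induction on $n$, the input $X_{i,n}$ is a function of each of
\begin{equation}\label{eq:causal}
(W_i,\bs T_j^{n-1}),\qquad (M_i,\bs V_j^{n-1}),\qquad (M_i,\bs Y_i^{n-1}).
\end{equation}
Three standard facts are used.
\begin{itemize}
\item[(F1)] If every $A_n-B_n$ is a function of $(M,\bs A^{n-1})$, then $h(\bs A|M)=h(\bs B|M)$. The symbols may be vectors. This follows from the chain rule, because $(M,\bs A^{n-1})$ and $(M,\bs B^{n-1})$ determine each other.
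\item[(F2)] A sequence of power at most $1+x$ has differential entropy at most $N(h_0+\gamma(x))$.
\item[(F3)] Let $\bs X$ have power at most one. Let $G_n=\sqrt gX_n+\zeta_n$ and $G'_n=\sqrt{g'}X_n+\zeta'_n$, where for each $n$ the variables $\zeta_n,\zeta'_n$ are standard Gaussian and $X_n,\zeta_n,\zeta'_n$ are independent. The prediction error
\begin{equation}\label{eq:err}
E_n=X_n-\frac{\sqrt g}{1+g}G_n=\frac{X_n-\sqrt g\,\zeta_n}{1+g}
\end{equation}
has power at most $1/(1+g)$. By (F2),
\[
h(\bs G'|\bs G)\leqslant h\big(\sqrt{g'}\bs E+\bs\zeta'\big)\leqslant N\Big(h_0+\gamma\Big(\frac{g'}{1+g}\Big)\Big).
\]
\end{itemize}
All differential entropies below are finite, because all signals have finite power and each new symbol contains fresh noise. Define $\sigma_i$ by
\begin{equation}\label{eq:sigma}
N(h_0+\sigma_i)=h(\bs V_i|M_j)=h(\bs Y_j|M_j),
\end{equation}
where the second equality follows from (F1) and \eqref{eq:causal}. Then $\sigma_i\geqslant0$, since $h(V_{i,n}|\bs V_i^{n-1},M_j,X_{i,n})=h_0$ for every $n$.

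\textbf{Proof of \eqref{eq:L2}:} Since $W_1$ is independent of $M_2$ and is a part of $M_1$,
\[
Nr_1\leqslant I(M_1;\bs Y_1,\bs V_1|M_2)=h(\bs V_1|M_2)+h(\bs Y_1|\bs V_1,M_2)-h(\bs Y_1,\bs V_1|M_1,M_2).
\]
The first term is $N(h_0+\sigma_1)$. The pair $(\bs V_1,M_2)$ determines $\bs X_2$, so the second term is at most $h(\sqrt{s_1}\bs X_1+\bs Z_1|\bs V_1)\leqslant N(h_0+p_1)$ by (F3). By (F1) and \eqref{eq:causal}, the last entropy is $h(\bs Z_1,\bs Z_2)=2Nh_0$. Hence $r_1\leqslant\sigma_1+p_1$.

\textbf{Proof of \eqref{eq:L1}:} Repeat this computation with $(\bs T_1,W_2)$ in place of $(\bs V_1,M_2)$. The first term is at most $N(h_0+f_1)$ by (F2). The second is at most $N\big(h_0+\gamma(s_1/(1+t_1))\big)$ by (F3). The last entropy is $h(\bs Z_1,\bs Z''_2)=2Nh_0$. Hence $r_1\leqslant d_1$.

\textbf{Proof of \eqref{eq:L3}:} From $Nr_1\leqslant I(M_1;\bs Y_1)$ and \eqref{eq:sigma},
\begin{equation}\label{eq:hY}
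N(r_1+\sigma_2)\leqslant h(\bs Y_1)-Nh_0.
\end{equation}
The power of $\bs Y_1$ is at most $1+(\sqrt{s_1}+\sqrt{v_2})^2\leqslant2(1+s_1+v_2)$. By (F2), $r_1+\sigma_2\leqslant a_1+\frac12$.

\textbf{Proof of \eqref{eq:L4}:} In view of \eqref{eq:hY}, it suffices to show that
\begin{equation}\label{eq:key}
h(\bs Y_1)\leqslant N(h_0+\sigma_1+b_1+1).
\end{equation}
Let $\tilde{\bs Z}_1$ and $\tilde{\bs Z}_2$ be i.i.d.\ standard Gaussian sequences, independent of each other and of everything else. Set
\[
\tilde{\bs V}_1=\sqrt{v_1}\bs X_1+\tilde{\bs Z}_1,\qquad
\tilde{\bs T}_2=\sqrt{t_2}\bs X_2+\tilde{\bs Z}_2,\qquad
\beta=\frac1{1+v_1},\qquad\alpha=\frac1{1+t_2}.
\]
The two terms of $h(\bs Y_1)=I(\bs Y_1;\tilde{\bs V}_1,\tilde{\bs T}_2)+h(\bs Y_1|\tilde{\bs V}_1,\tilde{\bs T}_2)$ are bounded in turn.

Let $K_1=(W_1,\bs T_2,\tilde{\bs T}_2)$ and $K_2=(M_2,\bs V_1,\tilde{\bs V}_1)$. By \eqref{eq:causal}, $K_i$ determines $\bs X_i$. Then
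\begin{align}
I(\bs Y_1;\tilde{\bs V}_1,\tilde{\bs T}_2)
&\stackrel{(a)}{\leqslant}I(\bs X_1,\bs X_2;\tilde{\bs V}_1,\tilde{\bs T}_2)\nonumber\\
&\stackrel{(a)}{=}I(\bs X_1;\tilde{\bs V}_1)+I(\tilde{\bs T}_2;\bs X_2|\tilde{\bs V}_1)\nonumber\\
&\stackrel{(b)}{\leqslant}I(K_1;\tilde{\bs V}_1)+I(K_1;K_2|\tilde{\bs V}_1)=I(K_1;K_2)\nonumber\\
&\stackrel{(c)}{=}h(\bs V_1,\tilde{\bs V}_1|M_2)+h(\bs T_2,\tilde{\bs T}_2|W_1)-h(\bs V_1,\tilde{\bs V}_1,\bs T_2,\tilde{\bs T}_2|W_1,M_2)\nonumber\\
&\stackrel{(d)}{\leqslant}h(\bs V_1|M_2)+h(\tilde{\bs V}_1|\bs V_1)+h(\bs T_2)+h(\tilde{\bs T}_2|\bs T_2)-4Nh_0\nonumber\\
&\stackrel{(e)}{\leqslant}N\Big(\sigma_1+f_2+\tfrac12\log(2-\beta)+\tfrac12\log(2-\alpha)\Big).\label{eq:first}
\end{align}
The steps are justified as follows.
\begin{itemize}
\item[(a)] The noises $\tilde{\bs Z}_1$ and $\tilde{\bs Z}_2$ are independent of each other and of $(\bs X_1,\bs X_2,\bs Y_1)$.
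\item[(b)] $K_1$ determines $(\bs X_1,\tilde{\bs T}_2)$, and $K_2$ determines $(\bs X_2,\tilde{\bs V}_1)$.
\item[(c)] Since $W_1$ and $M_2$ are independent, $I(K_1;K_2)=I(W_1;\bs V_1,\tilde{\bs V}_1|M_2)+I(\bs T_2,\tilde{\bs T}_2;K_2|W_1)$. Both terms are then expanded.
\item[(d)] By (F1) and \eqref{eq:causal}, the last entropy is $h(\bs Z_2,\tilde{\bs Z}_1,\bs Z''_1,\tilde{\bs Z}_2|W_1,M_2)=4Nh_0$.
\item[(e)] This follows from \eqref{eq:sigma}, (F2), and (F3), with $1+\frac{v_1}{1+v_1}=2-\beta$ and $1+\frac{t_2}{1+t_2}=2-\alpha$.
\end{itemize}

For the second term, let
\[
\bs E_1=\beta\big(\bs X_1-\sqrt{v_1}\tilde{\bs Z}_1\big),\qquad \bs E_2=\alpha\big(\bs X_2-\sqrt{t_2}\tilde{\bs Z}_2\big)
\]
be the errors \eqref{eq:err} in predicting $\bs X_1$ from $\tilde{\bs V}_1$ and $\bs X_2$ from $\tilde{\bs T}_2$. Their powers are at most $\beta$ and $\alpha$, and by the Cauchy--Schwarz inequality,
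\[
\frac1N\sum_n\mathbb{E}[E_{1,n}E_{2,n}]=\frac{\alpha\beta}{N}\sum_n\mathbb{E}[X_{1,n}X_{2,n}]\leqslant\alpha\beta.
\]
The sequence $\sqrt{s_1}\bs E_1+\sqrt{v_2}\bs E_2+\bs Z_1$ differs from $\bs Y_1$ by a function of $(\tilde{\bs V}_1,\tilde{\bs T}_2)$. With $\theta=\sqrt{\alpha\beta}\leqslant1$, its power is at most
\[
1+\beta s_1+\alpha v_2+2\theta\sqrt{\beta s_1\cdot\alpha v_2}\leqslant(1+\theta)(1+\beta s_1+\alpha v_2).
\]
By (F2) and the definition of $b_1$,
\begin{equation}\label{eq:second}
h(\bs Y_1|\tilde{\bs V}_1,\tilde{\bs T}_2)\leqslant N\Big(h_0+b_1-f_2+\tfrac12\log(1+\theta)\Big).
\end{equation}
Since $\alpha+\beta\geqslant2\theta$,
\[
(2-\alpha)(2-\beta)(1+\theta)\leqslant(2-\theta)^2(1+\theta)=4-3\theta^2+\theta^3\leqslant4.
\]
Adding \eqref{eq:first} and \eqref{eq:second} therefore gives \eqref{eq:key}. This completes the proof of Theorem~\ref{th:conv}.

\section{Proofs of Lemmas~\ref{lem:lift} and~\ref{lem:gap}}\label{app:gap}

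\textbf{Proof of Lemma~\ref{lem:lift}:} Assume \eqref{eq:lift}. The individual bounds in \eqref{eq:out} follow from \eqref{eq:L1}, \eqref{eq:L3}, and $\sigma_j\geqslant0$. The other three are, in order, the following sums:
\begin{itemize}
\item \eqref{eq:L3} for $i$ and \eqref{eq:L2} for $j$;
\item \eqref{eq:L4} for both users;
\item \eqref{eq:L2} and \eqref{eq:L3} for $i$, and \eqref{eq:L4} for $j$.
\end{itemize}

Conversely, assume \eqref{eq:out}, which contains \eqref{eq:L1}. Set
\[
\lambda_i=(R_i-p_i)^+,\qquad\sigma_i=\max(\lambda_i,\ \lambda_j+R_i-b_i-2\eta).
\]
Then $\sigma_i\geqslant0$ and \eqref{eq:L2} holds. By \eqref{eq:outbb},
\[
\sigma_j+R_i-b_i-2\eta=\max(\lambda_j+R_i-b_i-2\eta,\ \lambda_i+R_1+R_2-b_1-b_2-4\eta)\leqslant\sigma_i,
\]
which is \eqref{eq:L4}. Finally, $R_i+\sigma_j$ is the largest of
\[
R_i,\qquad R_i+R_j-p_j,\qquad R_i+R_j-b_j-2\eta,\qquad 2R_i+R_j-p_i-b_j-2\eta.
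\]
By \eqref{eq:out} and $b_j\geqslant p_j$, each of these is at most $a_i+\eta$, which is \eqref{eq:L3}.

\textbf{Proof of Lemma~\ref{lem:gap}:} Take $\sigma_1$ and $\sigma_2$ from Lemma~\ref{lem:lift}. Let $R_i'=(R_i-4\eta)^+$ and $\tau_i=\min\big(R_i',(\sigma_i-3\eta)^+\big)$, and split $R'_i$ into
\[
R_{i,U}=\min\big(\tau_i,(f_i-\eta)^+\big),\qquad R_{i,C}=\tau_i-R_{i,U},\qquad R_{i,P}=R_i'-\tau_i.
\]
These rates are non-negative and satisfy \eqref{eq:in0}.

If $R_{i,P}>0$, then $R'_i=R_i-4\eta$ and $\tau_i\geqslant\sigma_i-3\eta$, so that
\[
R_{i,P}\leqslant R_i-\sigma_i-\eta.
\]
If $R_{i,C}>0$, then $R'_i=R_i-4\eta$, $\tau_i\leqslant\sigma_i-3\eta$, and $R_{i,U}\geqslant f_i-\eta$, so that
\[
R_{i,C}\leqslant\sigma_i-f_i-2\eta,\qquad R_{i,C}+R_{i,P}\leqslant R_i-f_i-3\eta.
\]
Hence, under the respective provisos in \eqref{eq:in1}--\eqref{eq:in5},
\begin{alignat*}{3}
R_{i,P}&\leqslant R_i-\sigma_i-\eta&&\leqslant p_i-\eta&\qquad&\text{by \eqref{eq:L2},}\\
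R_{i,P}+R_{j,C}&\leqslant R_i-\sigma_i+\sigma_j-f_j-3\eta&&\leqslant b_i-f_j-\eta&&\text{by \eqref{eq:L4},}\\
R_{i,C}+R_{i,P}&\leqslant R_i-f_i-3\eta&&\leqslant d_i-f_i-\eta&&\text{by \eqref{eq:L1},}\\
R_{i,C}+R_{i,P}+R_{j,C}&\leqslant R_i+\sigma_j-f_i-f_j-5\eta&&\leqslant a_i-f_i-f_j-\eta&&\text{by \eqref{eq:L3},}\\
R'_i+R_{j,U}+R_{j,C}&\leqslant R_i+\sigma_j-4\eta&&\leqslant a_i-\eta&&\text{by \eqref{eq:L3}.}
\end{alignat*}
Thus $(R'_1,R'_2)\in\Rin_\eta$, which completes the proof.

\end{document}
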